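\documentclass[10pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
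\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\mot}{\mathsf{M}}
\newcommand{\motb}{\overline{\mathsf{M}}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Fbar}{\overline{\bF}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\gen}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title{\bf A Common Definition of Semi-Abelian Varieties and Anderson Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

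\begin{abstract}
Gazda and Junger have shown that one-dimensional tori, elliptic curves and Drinfeld modules obey a single definition. They are the one-dimensional algebraic groups with an action of a Dedekind ring $A$ whose Tate modules have positive rank and are independent of $\ell$. They left open the extension of this theorem to higher dimension, where unipotent pieces that are invisible to Tate modules occur.

We solve this problem for every dimension and every ring of $S$-integers $A$ in a global field. Independence of $\ell$, together with a finiteness condition on an integral model, characterizes semi-abelian varieties, certain abelian varieties with complex multiplication and, up to isogeny, abelian Anderson modules. Without the finiteness condition, the objects in positive characteristic are classified by $A$-motives of positive weights, which need not be effective.

The main step is to determine the ramification of the Tate modules of an arbitrary $A$-module scheme. We read it off from the poles of the solutions of a Frobenius difference equation.
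\end{abstract}

\section{Introduction}

\paragraph{Elementary modules}

The multiplicative group over $\bQ$ and the Carlitz module over $\bF_q(\theta)$ have much in common. Each is a one-dimensional group on which a ring acts, namely $\bZ$ or $\bF_q[t]$. In both cases the $\ell^n$-torsion is unramified at every finite prime $\fp\neq\ell$, and the Frobenius element at $\fp$ acts through a generator of $\fp$ that does not depend on $\ell$. Elliptic curves and Drinfeld modules resemble each other in the same way, as do abelian varieties and the abelian $t$-modules of Anderson \cite{anderson}. The usual definitions of these objects, however, are unrelated.

Gazda and Junger \cite{GJ} proposed a definition that only refers to the coefficient ring. Let $K$ be a global field, $\Sigma$ a finite non-empty set of places containing the archimedean ones, and $A\subset K$ the ring of elements that are integral outside $\Sigma$. Let $L$ be a finite extension of $K$ and $\cO_L$ the integral closure of $A$ in $L$. An \emph{$A$-module scheme} over $L$ is a smooth connected commutative algebraic group $G$ with a ring homomorphism $A\to\End(G)$, $a\mapsto\phi_a$. It has \emph{rank $r$} if its Tate module $T_\ell G$ is free of rank $r$ over $A_\ell$ for every prime $\ell$ of $A$. For $G$ of rank $r\geq1$, one considers two conditions.
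\begin{description}[leftmargin=2.2cm,style=nextline]
\item[Type (1).] For all $a\in A$, the endomorphism $\partial\phi_a-a$ of $\Lie G$ is nilpotent.
\item[Type (2).] There is a finite set $S$ of primes of $\cO_L$ such that, for all primes $\fP\notin S$ and $\ell\neq\fP\cap A$,
\begin{enumerate}[label=$(\alph*)$]
\item $T_\ell G$ is unramified at $\fP$, and
\item the determinant of the Frobenius element at $\fP$ on $T_\ell G$ lies in $A$ and does not depend on $\ell$.
\end{enumerate}
\end{description}
The main theorem of \cite{GJ} treats $\dim G=1$. Either condition then forces $G$ to be a form of $\bG_m$, an elliptic curve, or a Drinfeld module whose characteristic is the inclusion $A\subset L$ up to a power of Frobenius. In their introduction, under the heading \emph{Travail futur}, Gazda and Junger ask to remove the hypothesis on the dimension, so as to include semi-abelian varieties and Anderson modules. They point to the existence of module schemes with vanishing Tate modules as the obstacle.

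A second obstacle is that the two types part ways. The $t$-module over $\bF_q(\theta)$ given by
\begin{equation}\label{eq:intro}
\phi_t=\begin{pmatrix}\theta&1\\(\theta^q-\theta-1)\tau&\theta+\tau\end{pmatrix}
\end{equation}
has rank $1$ and is of type (1), but it is not of type (2) (Example \ref{ex:one}). Moreover, the proof for type (2) in \cite{GJ} passes to the determinant, and in higher dimension the determinant no longer controls the ramification.

Our first theorem provides the common definition. We say that $G$ has a \emph{finite model} if, away from finitely many primes of $\cO_L$, it extends to a smooth group scheme on which all $\phi_a$ with $a\neq0$ are finite morphisms.

\begin{TheoremA}[Theorems \ref{thm:char0} and \ref{thm:abelian}]
Let $G$ be an $A$-module scheme over $L$ of rank $r\geq1$ and arbitrary dimension. Then $G$ is of type $(2)$ and has a finite model if and only if one of the following holds.
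\begin{enumerate}[label=$(\roman*)$]
\item $A=\bZ$ and $G$ is a semi-abelian variety.
\item $A$ is the ring of integers of an imaginary quadratic field, and $G$ is an abelian variety on whose Lie algebra $A$ acts through the inclusion $A\subset L$.
\item $K$ is a function field and, over a finite purely inseparable extension of $L$, there are isogenies $G\to G'\leftarrow E$ with $E$ an abelian Anderson $A$-module.
\end{enumerate}
\end{TheoremA}

In case $(ii)$, $G$ is geometrically isogenous to a power of an elliptic curve with complex multiplication. The isogenies in case $(iii)$ account for the Frobenius twists that already appear in dimension one.

\paragraph{Relation to $A$-motives}

Condition (2) only involves Tate modules. If no finite model is assumed, the natural goal is therefore a classification up to \emph{Tate equivalence}. This is the equivalence relation generated by the morphisms that induce isomorphisms on all rational Tate modules. In characteristic zero, $G$ is Tate equivalent to its semi-abelian quotient, and one finds the cases $(i)$ and $(ii)$ again. In positive characteristic there are new objects.

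\begin{TheoremB}[Theorem \ref{thm:type2}]
Let $K$ be a function field and $k$ the perfect closure of $L$.
\begin{enumerate}[label=$(\arabic*)$]
\item In the definition of type $(2)$, condition $(a)$ implies condition $(b)$.
\item Over $k$, the Tate equivalence classes of $A$-module schemes of type $(2)$ and rank $r$ are in bijection with the isogeny classes of positive $A$-motives of rank $r$.
\item Each such class contains an Anderson $A$-module. It contains an abelian one if and only if the $A$-motive is effective.
\end{enumerate}
\end{TheoremB}

Here \emph{positive} means that all weights at the places of $\Sigma$ are positive (Definition \ref{def:phi}). Non-effective motives do occur, already in dimension two (Example \ref{ex:two}).

\paragraph{Ramification of Tate modules}

Both theorems rest on a study of arbitrary $A$-module schemes in characteristic $p$. The motive of such a $G$ may have torsion and need not be finitely generated over $A\otimes k$. Its generic fiber $W(G)$ is nevertheless finite-dimensional, as Maurischat showed for Anderson modules in \cite[Sect.~7]{maurischat24}. It is thus a $\varphi$-space in the sense of Drinfeld \cite{drinfeld}. We attach to $W(G)$ finitely many correspondences between the primes of $A$ and those of $\cO_L$, which we call its \emph{legs}. The only leg of a Drinfeld module of generic characteristic is the diagonal $\ell=\fP\cap A$. The module \eqref{eq:intro} has a second one, given by $t=\theta+1$, which its Lie algebra does not detect.

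\begin{TheoremC}[Theorems \ref{thm:classification} and \ref{thm:ramification}]
Let $K$ be a function field. The assignment $G\mapsto W(G)$ is a bijection from the Tate equivalence classes of $A$-module schemes over $k$ to the isomorphism classes of positive $\varphi$-spaces. For all but finitely many $\ell$ and all but finitely many $\fP$, the module $T_\ell G$ is ramified at $\fP$ if and only if $(\ell,\fP)$ lies on a leg of $W(G)$.
\end{TheoremC}

The idea is to regard the elements of $T_\ell G$ as power series that solve a Frobenius difference equation. For the $\fP$-adic absolute value, these series continue meromorphically to the open unit disc. A leg produces zeros or poles of bounded order at points of unbounded inseparability degree. This is impossible for a series whose coefficients are unramified.

\paragraph{Coefficient rings}

In dimension one, $\Sigma$ must consist of a single place \cite{GJ}. We determine what remains of this restriction. Here the analogy between number fields and function fields breaks down.

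\begin{TheoremD}[Theorem \ref{thm:places}]
If an $A$-module scheme of rank $r\geq1$ and dimension $d$ exists, then $\#\Sigma\leq d$. If $K$ is a function field, equality is attained for every $A$ by a module of type $(2)$. If $K$ is a number field, modules of type $(2)$ exist only when $\#\Sigma=1$.
\end{TheoremD}

Section \ref{sec:setting} fixes the notation and settles the case of number fields. In Section \ref{sec:phi} we construct $W(G)$, express the Tate modules through it and define the legs. Section \ref{sec:ramification} contains the analytic argument and the description of the ramification. Theorems A and B are proved in Section \ref{sec:elementary}. The last section treats coefficient rings and gives two examples.

\section{Setting}\label{sec:setting}

We keep the notation $K$, $\Sigma$, $A$, $L$, $\cO_L$ of the introduction. Primes are non-zero prime ideals. For a finite set $S$ of primes of $\cO_L$, we write $\cO_S$ for the ring of functions on $\Spec\cO_L\setminus S$. Morphisms of $A$-module schemes commute with $A$, and an isogeny is a surjective morphism with finite kernel. We put
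\[
T_\ell G:=\Hom_A\bigl(K_\ell/A_\ell,G(\Lbar)\bigr),\qquad V_\ell G:=K_\ell\otimes_{A_\ell}T_\ell G .
\]
These carry an action of $\Aut(\Lbar/L)$.\footnote{Separable points are used in \cite{GJ}. This makes no difference when $G[\ell]$ is \'etale, for instance in type (1).} Frobenius elements are arithmetic. A purely inseparable extension of $L$ changes neither this group, nor the primes, nor the conditions (1) and (2).

\begin{Definition}
A morphism of $A$-module schemes is a \emph{Tate isogeny} if it induces an isomorphism on $V_\ell$ for every $\ell$. Two $A$-module schemes are \emph{Tate equivalent} if they are linked by a chain of Tate isogenies, going in either direction.
\end{Definition}

Since $A$ is a finitely generated ring, $G$ and its $A$-action extend to a smooth separated group scheme $\cG$ of finite type over some $\cO_S$. Any two such models become isomorphic after enlarging $S$.

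\begin{Definition}
$G$ \emph{has a finite model} if $S$ can be chosen such that $\phi_a:\cG\to\cG$ is finite for all $a\in A\setminus\{0\}$.
\end{Definition}

This property is insensitive to finite extensions of $L$, by faithfully flat descent. It is also invariant under isogenies. Indeed, an isogeny extends to a finite surjective map $f:\cG\to\cG'$, and $f\circ\phi_a=\phi'_a\circ f$ shows that $\phi_a$ is proper and quasi-finite if and only if $\phi'_a$ is.

\paragraph{Number fields}

Assume that $K$ is a number field. By Chevalley's theorem, $G$ has a largest vector subgroup $G_u$, and $B:=G/G_u$ is a semi-abelian variety with an action of $A$.

\begin{Theorem}\label{thm:char0}
For $G$ of rank $r\geq1$, the following are equivalent.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{z1} $G$ is of type $(2)$.
\item\label{z2} $G$ satisfies condition $(a)$.
\item\label{z3} $A$ acts on $\Lie B$ through the inclusion $A\subset L$.
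\item\label{z4} $B$ is as in case $(i)$ or $(ii)$ of Theorem A.
\end{enumerate}
Moreover, $G$ has a finite model if and only if $G_u=0$.
\end{Theorem}

\begin{proof}
Every non-zero $a\in A$ divides a non-zero integer, so it acts invertibly on $G_u$. Hence $G\to B$ induces isomorphisms on Tate modules, and $B\neq0$. For the same reason $A$ injects into $\End(B)$, which is a finitely generated $\bZ$-module. So $A$ is the ring of integers of $K$. For almost all $\fP$, the group $B$ extends to an extension $\cB$ of an abelian scheme by a torus over the completion $\cO_\fP$. We only consider such $\fP$.

The implication \ref{z1}$\Rightarrow$\ref{z2} is trivial. Assume \ref{z2}, and choose $\fP\notin S$ such that $\fp:=\fP\cap A$ satisfies $A_\fp=\bZ_p$. The $p$-divisible group of $\cB$ is the product of the $\cB[\ell^\infty]$ for $\ell\mid p$. By Tate \cite[\S4]{tate}, the dimension of a $p$-divisible group over $\cO_\fP$ is the multiplicity of the non-zero Hodge--Tate weight in its Tate module. Hence $\cB[\ell^\infty]$ has dimension $0$ for $\ell\neq\fp$. Thus $A\otimes\bZ_p$ acts on $\Lie\cB$ through $A_\fp=\bZ_p\subset\cO_\fP$, which gives \ref{z3}.

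Assume \ref{z3}. Fix $L\subset\bC$ and put $H:=H_1(B(\bC),\bQ)$, a non-zero $K$-vector space. The period lattice is discrete, so there is a $K\otimes\bR$-linear injection
\begin{equation}\label{eq:periods}
H\otimes\bR\hookrightarrow\Lie B_\bC .
\end{equation}
The ring $K\otimes\bR$ acts faithfully on the left and through $\bC$ on the right. So $K$ is $\bQ$ or imaginary quadratic. In the second case let $T$ be the toric part of $B$. Then $H_1(T(\bC),\bR)$ is a real form of $\Lie T_\bC$ that is stable under $K\otimes\bR=\bC$, whence $T=0$. This proves \ref{z4}.

Assume \ref{z4}. For $A=\bZ$, type (2) is classical. In case $(ii)$ let $d=\dim B$. The complex structure of $H\otimes\bR$ comes from $K\otimes\bR$. Hence $B_{\Lbar}$ is isogenous to the $d$-th power of an elliptic curve, and its algebra of $K$-linear endomorphisms up to isogeny is $\End_K(H)$, of dimension $d^2$ over $K$. This algebra injects into the corresponding algebra of the geometric special fiber of $\cB$. The latter has dimension at most $d^2$, as its action on a Tate module shows. So the Frobenius endomorphism of the special fiber lifts to some $\pi\in\End_K(H)$.

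For $\ell\neq\fp$, an element of $\ell\setminus\fp$ acts invertibly on $\Lie\cB$, so $\cB[\ell^\infty]$ is \'etale. Therefore $V_\ell B=H\otimes_KK_\ell$ is unramified at $\fP$, and the Frobenius element acts as $\pi$. Its determinant $\det_K\pi$ is an algebraic integer that does not depend on $\ell$. This proves \ref{z1}.

Finally, multiplication by a non-zero integer is finite on an extension of an abelian scheme by a torus, and hence so is every $\phi_a$ with $a\ne0$. If $G_u\neq0$, then almost all fibers of a model of $G$ contain $\bG_a$, which is killed by the residue characteristic.
\end{proof}

\paragraph{Function fields}

From now on, except in Theorem \ref{thm:places}, $K$ is the function field of a smooth projective geometrically connected curve $C$ over $\bF=\bF_q$, of characteristic $p$. Tensor products without subscript are over $\bF$.

For a perfect field $k\supset\bF$, let $R:=A\otimes k$. This is a Dedekind domain, whose fraction field we denote by $Q$. Let $\sigma$ be the automorphism of $R$ and $Q$ given by $a\otimes c\mapsto a\otimes c^q$. We also write $f^{(n)}$ for $\sigma^n(f)$. It permutes the closed points $y$ of $C_k$, through $\cO_{\sigma y}=\sigma(\cO_y)$.

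A closed point of $C_k$ is \emph{constant} if it lies above a closed point of $C$. A non-constant point $y$ is the kernel of the map $R\to\kbar$ induced by an $\bF$-embedding $\eta:K\to\kbar$, and $\sigma y$ corresponds to $a\mapsto\eta(a)^q$. Its $\sigma$-orbit is infinite. Otherwise the minimal polynomials over $k$ of all the $\eta(a)$ would have coefficients in a finite field. If $k\supset K$, the inclusion of $K$ defines the \emph{diagonal point} $\fj$.

For an $A$-module scheme $G$ over a field $k\supset \bF$, we let $\mot(G)$ be the group of $\bF$-linear homomorphisms $G\to\bG_a$. It is a module over $A\otimes k$ and over the twisted polynomial ring $k\{\tau\}$, where $\tau$ is the $q$-Frobenius. An \emph{Anderson $A$-module} is an $A$-module scheme $E$ that is $\bF$-linearly isomorphic to $\bG_a^d$ and for which all $\partial\phi_a-a$ are nilpotent. It is \emph{abelian} if $\mot(E)$ is finitely generated over $A\otimes k$. These are the usual definitions (see \cite[Sect.~5]{HJ}), except that we allow several places in $\Sigma$.

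\section{Module schemes and $\varphi$-spaces}\label{sec:phi}

In this section $k$ is any perfect field containing $\bF$, and Tate modules are formed with $\kbar$-points. The ring $k\{\tau\}$ is then a principal ideal domain on both sides.

\subsection{The generic fiber of the motive}

Let $\cO_\Sigma\subset Q$ be the semi-local ring of $C_k$ at the points above $\Sigma$. Fix $\pi\in K$ with a simple zero at each place of $\Sigma$.

\begin{Definition}\label{def:phi}
A \emph{$\varphi$-space} is a finite-dimensional $Q$-vector space $W$ with a $\sigma$-linear bijection $\tau$. It is \emph{positive} if $\tau^{-n}P\subset\pi P$ for some $\cO_\Sigma$-lattice $P\subset W$ and some $n\geq1$.
\end{Definition}

Since $\sigma$ fixes $\pi$, the inclusion then holds for every $P$ once $n$ is large. A \emph{lattice}, without further qualification, is a finitely generated $R$-submodule $N$ that spans $W$. Then $\tau N$ is a lattice too, and we put
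\[
\gen{N}:=\sum_{i\geq0}\tau^iN .
\]
Two lattices have the same localization at all but finitely many points. A lattice can be modified arbitrarily at finitely many points. We write $[N:N']:=\dim_kN/(N\cap N')-\dim_kN'/(N\cap N')$.

An $R$-module with a $\sigma$-linear map $\tau$ that is free of rank $d$ over $k\{\tau\}$ is the motive of an $\bF$-linear $A$-action on $\bG_a^d$, and this construction is functorial. A general $A$-module scheme is close to one of these.

\begin{Lemma}\label{lem:flat}
Let $G$ be an $A$-module scheme of dimension $d$ over $k$. Then $\mot(G)$ is free of rank $d$ over $k\{\tau\}$. If $G^\flat$ denotes $\bG_a^d$ with the corresponding action, the natural map $G\to G^\flat$ is an isogeny that is bijective on $\kbar$-points. In particular $G(\kbar)=\Hom_{k\{\tau\}}(\mot(G),\kbar)$.
\end{Lemma}

\begin{proof}
The group $G$ is smooth, connected and killed by $p$. So it is isomorphic to $\bG_a^d$ as a group (see \cite[Sect.~3]{GJ}). Write $q=p^f$. The module of all homomorphisms $G\to\bG_a$ is free of rank $fd$ over $k\{\tau\}$. It is the direct sum, over $i\in\bZ/f$, of the submodules $\mot_i$ on which $c\in\bF\subset A$ acts as $c^{p^i}$. The $p$-Frobenius maps $\mot_i$ injectively into $\mot_{i+1}$. Hence all $\mot_i$ have rank $d$, and $\mot_0=\mot(G)$ separates the points of $G(\kbar)$. So $G\to G^\flat$ is injective on points, and it is surjective for dimension reasons.
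\end{proof}

We put $W(G):=\mot(G)\otimes_RQ$ and denote by $\motb(G)$ the image of $\mot(G)$ in $W(G)$.

\begin{Proposition}\label{prop:positive}
$W(G)$ is a positive $\varphi$-space, and $\motb(G)=\gen{N}$ for some lattice $N$.
\end{Proposition}

\begin{proof}
Let $m_1,\dots,m_d$ be a $k\{\tau\}$-basis of $\mot:=\mot(G)$, and let $\mot_{\leq n}$ be the $k$-span of the $\tau^jm_i$ with $j\leq n$. Fix $t\in A\setminus\bF$. There is a constant $c$ with $t\mot_{\leq n}\subset\mot_{\leq n+c}$ for all $n$. If $\rho$ elements of $\mot_{\leq n}$ are linearly independent over $R$, multiplying them by $1,t,\dots,t^{h-1}$ gives $\rho h\leq d(n+ch+1)$ for all $h$. So $W:=W(G)$ has dimension at most $cd$.

The $R$-module $\mot/\tau\mot$ has finite dimension over $k$, so it is torsion. Hence $\tau$ is surjective on $W$, and therefore bijective. Any lattice $N\subset\motb(G)$ that contains the images of the $m_i$ satisfies $\gen N=\motb(G)$.

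Let $P_0$ be an $\cO_\Sigma$-lattice containing the images of the $m_i$. Put $P_j:=\sum_{i=0}^j\tau^iP_0$ and $P_{-1}:=0$. The union of the $P_j$ is an $\cO_\Sigma$-module containing $N$. It equals $W$, because $A$ has an element with a pole at every place of $\Sigma$. Choose $n$ with $\tau^{-1}P_0\subset\pi P_n$. Then $\tau^{-1}P_j\subset\pi P_n+P_{j-1}$ for $0\leq j\leq n$. It follows that $\tau^{-n-1}P_n\subset\pi P_n$.
\end{proof}

For effective $t$-motives, the link between positivity and finite generation over $k\{\tau\}$ goes back to \cite{anderson} in the pure case; see also \cite{taelman} and \cite{maurischat21}. We need it without effectivity.

\begin{Proposition}\label{prop:generate}
Let $W$ be a positive $\varphi$-space and $N\subset W$ a lattice.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{g1} $\gen N$ is free of finite rank over $k\{\tau\}$.
\item\label{g2} If $W\neq0$, then $\#\Sigma\leq[N:\tau N]\leq\dim_k\gen N/\tau\gen N$.
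\end{enumerate}
\end{Proposition}

\begin{proof}
Together with an $\cO_\Sigma$-lattice $P$, the lattice $N$ defines a vector bundle $\cN$ on $C_k$. Likewise $\tau^mN$ and $\tau^mP$ define a vector bundle $\tau^m\cN$. Let $D$ be the sum of the points above $\Sigma$, and put $N_n:=H^0(\cN(nD))=N\cap\pi^{-n}P$. Note that $\tau^mN_n=H^0((\tau^m\cN)(nD))$.

\ref{g1} Choose $m$ with $\pi^{-1}P\subset\tau^mP$, so that $\cN(D)\subset\cN+\tau^m\cN$. Twist the exact sequence
\[
0\longrightarrow\cN\cap\tau^m\cN\longrightarrow\cN\oplus\tau^m\cN\longrightarrow\cN+\tau^m\cN\longrightarrow0
\]
by $nD$. For $n\geq n_0$ the first term has no $H^1$, whence $N_{n+1}\subset N_n+\tau^mN_n$. So the finite-dimensional space $N_{n_0}$ generates $\gen N$ over $k\{\tau\}$.

A $k\{\tau\}$-torsion element generates a finite-dimensional $k$-space $Y\subset W$ with $\tau Y=Y$. If $Y\subset\pi^{-c}P$, then $Y=\tau^{-mj}Y\subset\pi^{j-c}P$ for all $j$. So $Y=0$, and $\gen N$ is free.

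\ref{g2} The bundles $\cN$ and $\tau\cN$ are conjugate under $\sigma$ and have the same degree. Hence $[N:\tau N]=[\tau P:P]$, and this number does not depend on $N$. Let $\delta_v$ be the contribution to $[\tau P:P]$ of the points above $v\in\Sigma$. Their contribution to $[\tau^mP:P]$ is $m\delta_v$, and it is positive. So $\delta_v\geq1$, which gives the first inequality.

For $N':=\sum_{i=0}^j\tau^iN$ we have $N'\subset N+\tau N'$. Hence
\[
[N:\tau N]=[N':\tau N']\leq\dim_kN/(N\cap\tau N').
\]
For large $j$, the right-hand side equals $\dim_kN/(N\cap\tau\gen N)=\dim_k\gen N/\tau\gen N$.
\end{proof}

\subsection{Relation to the Tate modules}

Let $\ell$ be a prime of $A$, with residue field $\bF_\ell$ and uniformizer $z\in A$. Let $R_{(\ell)}$ be the semi-local ring of $C_k$ at the points above $\ell$, so that $Q=R_{(\ell)}[1/z]$. We put
\[
B_\ell:=\varprojlim_n\,(A/\ell^n\otimes\kbar)=(\bF_\ell\otimes\kbar)\ps z ,
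\]
with $\tau$ acting through $\kbar$. This ring is a product of copies of $\kbar\ps z$, indexed by the $\bF$-embeddings $\bF_\ell\to\kbar$. It is a torsion-free $R_{(\ell)}$-module.

We call a $\varphi$-space $W$ \emph{\'etale at $\ell$} if it has an $R_{(\ell)}$-lattice $N$ with $\tau N=N$. This is the case for all but finitely many $\ell$. By Lang's theorem (see \cite[Prop.~4.1.1]{katz}), $N\otimes_{R_{(\ell)}}B_\ell$ then has a $\tau$-invariant basis. So the module $\Hom^\tau(N,B_\ell)$ of linear $\tau$-equivariant maps is free of rank $\dim W$ over $A_\ell$. Any basis of it is also a $B_\ell$-basis of $\Hom_{R_{(\ell)}}(N,B_\ell)$.

\begin{Proposition}\label{prop:tate}
Let $G$ be an $A$-module scheme over $k$. Put $\motb:=\motb(G)$ and $\rho:=\dim W(G)$.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{t1} There is a functorial Galois-equivariant isomorphism $T_\ell G\cong\Hom^\tau(\motb_{(\ell)},B_\ell)$.
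\item\label{t2} $T_\ell G$ is free of rank at most $\rho$. Equality holds if and only if $W(G)$ is \'etale at $\ell$. In that case $\motb_{(\ell)}$ is an $R_{(\ell)}$-lattice with $\tau\motb_{(\ell)}=\motb_{(\ell)}$.
\item\label{t3} A morphism $G\to G'$ is a Tate isogeny if and only if $W(G')\to W(G)$ is bijective.
\end{enumerate}
\end{Proposition}

\begin{proof}
\ref{t1} The pairing $(a,x)\mapsto\operatorname{tr}_{\bF_\ell/\bF}\operatorname{res}(ax\,dz)$ identifies $B_\ell$ with $\Hom_\bF(K_\ell/A_\ell,\kbar)$. By Lemma \ref{lem:flat} and adjunction,
\[
T_\ell G=\Hom_A\bigl(K_\ell/A_\ell,\Hom_{k\{\tau\}}(\mot(G),\kbar)\bigr)=\Hom_R^\tau(\mot(G),B_\ell).
\]
Every map in the last module kills the torsion and extends to $\motb_{(\ell)}$.

\ref{t2} By \ref{t1}, the module $T_\ell G$ is torsion-free and $z$-adically complete. Its reduction modulo $z$ injects into $\Hom_{k\{\tau\}}(\motb/\ell\motb,\kbar)$. The $\bF$-dimension of this space is at most $\dim_k\motb/\ell\motb$, with equality only if $\tau$ is bijective on $\motb/\ell\motb$.

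At each point $y$ above $\ell$, the fiber of the torsion-free module $\motb$ has dimension at most $\rho$. Hence $\dim_k\motb/\ell\motb\leq\rho\deg\ell$, and $T_\ell G$ is free of rank at most $\rho$.

If the rank is $\rho$, all these inequalities are equalities. Lifts of a basis of the fiber at $y$ then form a basis of $W(G)$. They generate $\motb_y$, since an element with non-integral coordinates would yield a linear relation in the fiber. So $\motb_{(\ell)}$ is a lattice, and $\tau\motb_{(\ell)}=\motb_{(\ell)}$ by Nakayama's lemma.

Conversely, let $N$ be an $R_{(\ell)}$-lattice with $\tau N=N$. As $\motb$ is finitely generated over $k\{\tau\}$, we have $z^cN\subset\motb_{(\ell)}\subset z^{-c}N$ for some $c$. So $T_\ell G$ has rank $\rho$.

\ref{t3} Suppose that $W(G')=W(G)$. Then $\motb(G')\subset\motb(G)$. A power of $z$ maps the finitely many $k\{\tau\}$-generators of $\motb(G)$, and thus all of $\motb(G)_{(\ell)}$, into $\motb(G')_{(\ell)}$. So $V_\ell G=V_\ell G'$ by \ref{t1}. For the converse, choose $\ell$ at which both spaces are \'etale. Then $W(G)\otimes_QB_\ell[1/z]$ is dual to $V_\ell G\otimes_{K_\ell}B_\ell[1/z]$, and likewise for $G'$.
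\end{proof}

\begin{Remark}
Part \ref{t1} is the $\ell$-adic form of the description of special functions as $\tau$-equivariant maps on the motive in \cite[Thm.~3.3]{GM}. For Anderson modules, its connection with Tate modules, and the equality in \ref{t2} for almost all $\ell$, are in \cite{maurischat24}.
\end{Remark}

\begin{Theorem}\label{thm:classification}
The assignment $G\mapsto W(G)$ induces a bijection from the Tate equivalence classes of $A$-module schemes over $k$ to the isomorphism classes of positive $\varphi$-spaces.
\end{Theorem}

\begin{proof}
The map is well defined by Propositions \ref{prop:positive} and \ref{prop:tate}, and it is surjective by Proposition \ref{prop:generate}. Suppose that $W(G)=W(G')$, and write $\motb(G)=\gen N$ and $\motb(G')=\gen{N'}$. Let $H$ be the module scheme with motive $\gen{N+N'}$. Then
\[
G\longrightarrow G^\flat\longleftarrow H\longrightarrow G'^\flat\longleftarrow G'
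\]
is a chain of Tate isogenies.
\end{proof}

\subsection{Legs}\label{subsec:legs}

Let $W$ be a $\varphi$-space and $y$ a non-constant point. Put $y_j:=\sigma^jy$ for $j\in\bZ$. A lattice $N$ gives a sequence of $\cO_y$-lattices
\[
N^{[j]}:=\tau^{-j}(N_{y_j})\qquad(j\in\bZ).
\]
We have $N^{[j]}=N^{[j-1]}$ if and only if $N$ and $\tau N$ agree at $y_j$, which holds for almost all $j$. So the sequence is stationary in both directions, and we define
\[
W_y^+:=N^{[j]}\quad(j\gg0),\qquad W_y^-:=N^{[j]}\quad(j\ll0).
\]
These two lattices do not depend on $N$, because two lattices agree at almost all $y_j$.

\begin{Definition}
The $\sigma$-orbit of $y$ is a \emph{leg} of $W$ if $W_y^+\neq W_y^-$.
\end{Definition}

Each leg contains a point at which $N$ and $\tau N$ differ. So there are finitely many legs.

\begin{Lemma}\label{lem:lattice}
Choose a point in each leg of $W$. There is a lattice $N$ that agrees with $\tau N$ everywhere, except at the chosen points and above the primes at which $W$ is not \'etale. For any such $N$ and any chosen point $y$, one has $N_y=W_y^+$ and $(\tau N)_y=W_y^-$.
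\end{Lemma}

\begin{proof}
Start with any lattice $N$. The points where it differs from $\tau N$ lie in finitely many non-constant orbits and above finitely many primes. In each of these orbits take a point $y$, the chosen one if the orbit is a leg. Modify $N$ so that $N^{[j]}=W_y^+$ for $j\geq0$ and $N^{[j]}=W_y^-$ for $j<0$. This affects finitely many points. Above each of the primes in question at which $W$ is \'etale, replace $N$ by a lattice on which $\tau$ is bijective. The last assertion follows from $N_y=N^{[0]}$ and $(\tau N)_y=N^{[-1]}$.
\end{proof}

Assume now that $k\supset K$. An \emph{$A$-motive} over $k$ is a lattice $N$ in a $\varphi$-space $W$ that agrees with $\tau N$ away from $\fj$ (cf.\ \cite[Sect.~3]{HJ}). It is \emph{effective} if $\tau N\subset N$, and \emph{positive} if $W$ is. We call $W$ \emph{motivic} if it contains an $A$-motive.

By Lemma \ref{lem:lattice}, $W$ is motivic if and only if it is \'etale at every $\ell$ and has no leg other than the orbit of $\fj$. Two $A$-motives $N,N'\subset W$ agree at all non-constant points. So $aN\subset N'$ for some non-zero $a\in A$, and they are isogenous. Thus isogeny classes of $A$-motives are the same as isomorphism classes of motivic $\varphi$-spaces. Effectivity amounts to $W_\fj^-\subset W_\fj^+$.

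\section{Ramification of Tate modules}\label{sec:ramification}

In this section and the next, $k$ is the perfect closure of $L$, and $W(G)$ stands for $W(G_k)$. Any finite amount of data over $k$ is defined over a finite purely inseparable extension of $L$. We replace $L$ by such an extension whenever convenient.

\begin{Definition}
Let $y$ be a non-constant point, given by $\eta:K\to\Lbar$. Let $\ell$ be a prime of $A$ and $\fP$ a prime of $\cO_L$. The pair $(\ell,\fP)$ \emph{lies on $y$} if some absolute value of $\Lbar$ induces the place $\fP$ on $L$ and, through $\eta$, the place $\ell$ on $K$.
\end{Definition}

This depends only on the orbit of $y$. Equivalently, the closure of $y$ in $\Spec(A\otimes\cO_L)$ meets the fiber above $(\ell,\fP)$. The pair lies on $\fj$ if and only if $\ell=\fP\cap A$.

\subsection{Poles of the solutions}\label{subsec:poles}

Let $W$ be a $\varphi$-space of dimension $\rho\geq1$ that is \'etale at $\ell$, and let $(\ell,\fP)$ lie on $y$. Fix an absolute value as in the definition, and let $\Omega$ be the completion of $\Lbar$. Put $n:=\deg\ell$.

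The reduction of $\eta$ is an embedding $\bF_\ell\to\Fbar\subset\Lbar$. It selects a factor $\Lbar\ps z$ of $B_\ell$, on which $\tau^n$ acts by raising the coefficients to the power $q^n$. We denote this twist by $f\mapsto f^{(n)}$, also on $\Omega\ps z$. Through this factor, the elements of $R$ become holomorphic functions on the open unit disc over $\Omega$, and those of $Q$ become meromorphic functions. Put
\[
\zeta:=\eta(z),\qquad\zeta_j:=\zeta^{q^{nj}}\quad(j\in\bZ).
\]
Then $0<|\zeta|<1$, and $a\in A$ takes the value $\eta(a)^{q^{nj}}$ at $\zeta_j$. So an element of $Q$ is holomorphic at $\zeta_j$ if and only if it lies in $\cO_{y_{nj}}$. For every meromorphic function $f$ we have
\begin{equation}\label{eq:order}
\ord_{\zeta_{j+1}}f^{(n)}=\ord_{\zeta_j}f .
\end{equation}

Let $e_1,\dots,e_\rho$ be a basis of an $R_{(\ell)}$-lattice on which $\tau$ is bijective, and let $N$ be its $R$-span. Let $u_1,\dots,u_\rho$ be an $A_\ell$-basis of $\Hom^\tau(N_{(\ell)},B_\ell)$. We project to the chosen factor and extend linearly, so that $u_i:W\to\Omega\ls z$. The matrix $U:=(u_j(e_i))_{i,j}$ lies in $\GL_\rho(\Omega\ps z)$ and satisfies
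\begin{equation}\label{eq:difference}
U^{(n)}=\Theta U ,
\end{equation}
where $\Theta\in\GL_\rho(R_{(\ell)})$ is the matrix of $\tau^n$.

\begin{Lemma}\label{lem:poles}
\begin{enumerate}[label=$(\arabic*)$]
\item\label{p1} $U$ converges near $0$ and extends meromorphically to the open unit disc.
\item\label{p2} An element $v\in W$ lies in $W_y^+$ if and only if all $u_i(v)$ are holomorphic at $\zeta$.
\item\label{p3} If the coefficients of $U$ lie in a complete discretely valued subfield $F\subset\Omega$ containing $L$, then the orbit of $y$ is not a leg.
\end{enumerate}
\end{Lemma}

\begin{proof}
\ref{p1} Write $\Theta=\sum\Theta_iz^i$ and $U=\sum U_iz^i$. Choose $c\geq1$ with $\|\Theta_i\|\leq c^{i+1}$ for all $i$, for the maximum norm. Suppose that $\|U_j\|\leq c^{j+1}$ for all $j<i$. Then \eqref{eq:difference} gives
\[
\|U_i\|^{q^n}\leq\max\bigl(c\|U_i\|,c^{i+2}\bigr),
\]
and hence $\|U_i\|\leq c^{i+1}$. So $U$ converges on some disc $|z|<r$ with $0<r<1$. If $U$ is meromorphic on $|z|<r$, then so is $U^{(n)}=\Theta U$. Twisting back, $U$ is meromorphic on $|z|<r^{1/q^n}$. These radii tend to $1$ under iteration.

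\ref{p2} Let $H_j$ be the set of $v\in W$ for which all $u_i(v)$ are holomorphic at $\zeta_j$. From $u_i(\tau^nv)=u_i(v)^{(n)}$ and \eqref{eq:order} we get $H_j=\tau^{nj}H_0$. If $U$ and $U^{-1}$ are both holomorphic at $\zeta_j$, then $H_j=N_{y_{nj}}$, that is,
\begin{equation}\label{eq:H}
H_0=N^{[nj]} .
\end{equation}
This applies for $j\gg0$, because $\zeta_j\to0$ and $\det U_0\neq0$. So $H_0=W_y^+$.

\ref{p3} It suffices to show that $U$ and $U^{-1}$ are holomorphic at $\zeta_j$ for $j\ll0$. Then \eqref{eq:H} gives $H_0=W_y^-$ as well.

Define the order of a matrix as the least order of its entries. The points $y_{nj}$ are distinct, so $\Theta$ is holomorphic and invertible at $\zeta_j$ for $j\ll0$. By \eqref{eq:order} and \eqref{eq:difference}, the orders of $U$ and of $U^{-1}$ at $\zeta_j$ are then independent of $j\ll0$. We show that these two integers are divisible by arbitrarily large powers of $p$, and hence vanish.

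Let $f\in F\ps z$ be a non-zero entry of $U$ or $U^{-1}$, and let $|\zeta_j|\leq r<1$. By \ref{p1}, there is a non-zero $g\in\Omega[z]$ such that $gf$ converges on $|z|\leq r$. The coefficients of $gf$ lie in the finite-dimensional $F$-space spanned by those of $g$. Apply coefficientwise a linear form $\lambda$ on this space with $\lambda(g)\neq0$. Since $F$ is complete, $\lambda$ is bounded, so $\lambda(g)f=\lambda(gf)$ converges on $|z|\leq r$.

By Weierstrass preparation over $F$, the function $f$ is on this disc the product of a unit and an element of $F(z)$. Hence $\ord_{\zeta_j}f$ is divisible by the inseparability degree of $F(\zeta_j)/F$. Now $\zeta$ is algebraic over $F$. For $j\leq0$ the extension $F(\zeta_j)/F(\zeta)$ is purely inseparable. Its ramification index tends to infinity as $j\to-\infty$, because $0<|\zeta|<1$ and $F(\zeta)$ is discretely valued.
\end{proof}

\begin{Remark}
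Part \ref{p3} is a variant, for several legs, of a special case of the full faithfulness of the Tate module functor on local shtukas; see \cite{anderson93} and \cite{HK}.
\end{Remark}

\subsection{The ramification locus}

\begin{Theorem}\label{thm:ramification}
Let $G$ be an $A$-module scheme over $L$, and $W:=W(G)$. There is a finite set $S$ of primes of $\cO_L$ with the following properties. Let $\fP\notin S$, and let $\ell$ be a prime at which $W$ is \'etale.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{r1} $T_\ell G$ is ramified at $\fP$ if and only if $(\ell,\fP)$ lies on a leg of $W$.
\item\label{r2} If $T_\ell G$ is unramified at $\fP$, the characteristic polynomial of the Frobenius element has coefficients in $K$ and does not depend on $\ell$.
\item\label{r3} If moreover $W$ is motivic, the determinant of the Frobenius element lies in $A$.
\end{enumerate}
\end{Theorem}

\begin{proof}
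We may assume $W\neq0$. For any $R_{(\ell)}$-lattice $N$ with $\tau N=N$, Proposition \ref{prop:tate} identifies $V_\ell G$ with $\Hom^\tau(N,B_\ell)[1/z]$.

Suppose that $(\ell,\fP)$ lies on $y$ and that $T_\ell G$ is unramified at $\fP$. We use the notation of Subsection \ref{subsec:poles}, and enlarge $L$ so that the matrix $\Phi$ of $\tau$ in the basis $(e_i)$ is defined over $L$. As $\Phi$ is invertible at $\ell$, the equation $u^{(1)}=\Phi u$ modulo any power of $z$ defines an \'etale $L$-scheme. So the coefficients of $U$ are separable over $L$. The inertia group preserves each factor of $B_\ell$ and fixes the $u_i$, so it fixes these coefficients. They therefore lie in the completion of the maximal unramified extension of $L_\fP$. By Lemma \ref{lem:poles}\ref{p3}, the orbit of $y$ is not a leg.

For the remaining assertions take $N$ as in Lemma \ref{lem:lattice}. After enlarging $L$ and choosing $S$, it comes from a finite projective module $N_S$ over $A\otimes\cO_S$. We may assume that $\tau$ is an isomorphism $\sigma^*N_S\to N_S$ outside the closures of the chosen points and the fibers above the non-\'etale primes of $A$.

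Let $\fP\notin S$, and suppose that $(\ell,\fP)$ lies on no leg. Then $\tau$ is an isomorphism over $A/\ell^m\otimes\cO_\fP$ for all $m$. So the solutions modulo $\ell^m$ form a finite \'etale $\cO_\fP$-scheme. Hence $V_\ell G$ is unramified at $\fP$, and it can be computed from the reduction of $N_S$ modulo $\fP$. This proves \ref{r1}.

Put $h:=[\bF_\fP:\bF]$. The Frobenius element sends a solution $u$ to $u\circ\tau^h$. So its characteristic polynomial is that of the linear map $\tau^h$ on $N_S\otimes_{A\otimes\cO_S}(K\otimes\bF_\fP)$. This polynomial does not involve $\ell$. Its coefficients are fixed by $\sigma$, since $\tau^h$ commutes with $\tau$. This proves \ref{r2}.

If $W$ is motivic, take for $N$ an $A$-motive. On its top exterior power, $\tau$ has order $[N:\tau N]$ at $\fj$. This order is positive by Proposition \ref{prop:generate}\ref{g2}. So $\tau$ preserves the top exterior power of $N_S$, and $\det\tau^h$ lies in $K\cap(A\otimes\bF_\fP)=A$.
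\end{proof}

Condition $(a)$ says nothing about the pairs on the diagonal. We must therefore know that other legs contain enough pairs off the diagonal.

\begin{Lemma}\label{lem:count}
Let $y$ be a non-constant point outside the orbit of $\fj$, and let $S$ be finite. For all but $O(q^{n/2})$ primes $\ell$ of degree $n$, there is a prime $\fP\notin S$ such that $(\ell,\fP)$ lies on $y$ and $\ell\neq\fP\cap A$.
\end{Lemma}

\begin{proof}
Let $Z$ be the smooth projective curve over $\bF$ with function field $L\cdot\eta(K)$. Let $f,g:Z\to C$ be the maps given by $\eta$ and by $K\subset L$, and let $\Fr$ be the $q$-Frobenius of $C$. By hypothesis, $f\neq\Fr^i\circ g$ and $g\neq\Fr^i\circ f$ for all $i\geq0$.

Two distinct non-constant maps $h_1,h_2:Z\to C$ agree at $O(\deg h_1+\deg h_2)$ geometric points. Indeed, $h_1^*t\neq h_2^*t$ for some $t$ in a fixed finite set of generators of $K$. A point of agreement is a pole of $h_1^*t$ or a zero of $h_1^*t-h_2^*t$.

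Given $\ell$ of degree $n$, choose $x\in Z(\Fbar)$ with $f(x)$ above $\ell$. For all but finitely many $\ell$, the point $x$ induces a prime $\fP\notin S$ of $\cO_L$, and $(\ell,\fP)$ lies on $y$. If $\ell=\fP\cap A$, then $f(x)$ and $g(x)$ lie in the same Frobenius orbit, which has length $n$. So $f(x)=\Fr^ig(x)$ or $g(x)=\Fr^if(x)$ for some $0\leq i\leq n/2$. There are $O(q^{n/2})$ such points $x$.
\end{proof}

\section{Elementary modules in positive characteristic}\label{sec:elementary}

\subsection{Modules of type (2)}

\begin{Theorem}\label{thm:type2}
Let $G$ be an $A$-module scheme over $L$, and $r\geq1$. The following are equivalent.
\begin{enumerate}[label=$(\arabic*)$]
\item\label{e1} $G$ has rank $r$ and is of type $(2)$.
\item\label{e2} $G$ has rank $r$ and satisfies condition $(a)$.
\item\label{e3} $W(G)$ is motivic of dimension $r$.
\end{enumerate}
Over $k$, the Tate equivalence classes of such $G$ correspond bijectively to the isogeny classes of positive $A$-motives $N$ of rank $r$. The class attached to $N$ contains an Anderson $A$-module with motive $\gen N$. It contains an abelian Anderson $A$-module if and only if $N$ is effective.
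\end{Theorem}

\begin{proof}
The implication \ref{e1}$\Rightarrow$\ref{e2} is trivial. Assume \ref{e2}. By Proposition \ref{prop:tate}\ref{t2}, the space $W(G)$ has dimension $r$ and is \'etale at every $\ell$. Suppose that it has a leg other than the orbit of $\fj$. The number of primes of degree $n$ is asymptotic to $q^n/n$. So Lemma \ref{lem:count} provides a pair $(\ell,\fP)$ on this leg, with $\ell\neq\fP\cap A$ and $\fP$ outside any given finite set. By Theorem \ref{thm:ramification}, $T_\ell G$ is ramified at $\fP$, contrary to $(a)$. Hence $W(G)$ is motivic. The implication \ref{e3}$\Rightarrow$\ref{e1} follows from Proposition \ref{prop:tate}\ref{t2} and Theorem \ref{thm:ramification}.

The bijection now results from Theorem \ref{thm:classification} and the end of Subsection \ref{subsec:legs}.

Let $N$ be a positive $A$-motive. By Proposition \ref{prop:generate}, $\gen N$ is the motive of an action $E$ of $A$ on some $\bG_a^d$. The dual of $\Lie E$ is $\gen N/\tau\gen N$. This is a quotient of $N/(N\cap\tau N)$, so it is killed by a power of $\fj$. Thus $E$ is an Anderson $A$-module. If $N$ is effective, then $\gen N=N$ and $E$ is abelian.

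Conversely, let $E'$ be an abelian Anderson $A$-module. The $R$-torsion of $\mot(E')$ is a $k\{\tau\}$-submodule of finite dimension over $k$, so it vanishes. Hence $\mot(E')$ is an effective $A$-motive, and so is every $A$-motive in $W(E')$.
\end{proof}

\subsection{Finite models}

The finite model enters through the second part of Lemma \ref{lem:poles}: integral torsion points give solutions without poles.

\begin{Proposition}\label{prop:finite}
Let $G$ have rank $r\geq1$ and a finite model. Then $\mot(G_k)$ is torsion-free and finitely generated over $R$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:flat}, after enlarging $L$ and $S$, we may assume that the finite model is $\bG_a^d$ over $\cO_S$ with an $\bF$-linear action. Put $\mot:=\mot(G_k)$ and $W:=W(G)$.

Suppose that $fm=0$ with non-zero $f\in R$ and $m\in\mot$. We may assume that both are defined over $\cO_S$. Choose $\fP\notin S$ modulo which both are non-zero. The ring $A\otimes\bF_\fP$ is a domain that is finite over $A$, so the reduction of $f$ divides some non-zero $a\in A$. Then $m\circ\phi_a=0$ modulo $\fP$. So $\phi_a$ is not surjective on the fiber at $\fP$, which contradicts its finiteness. Hence $\mot\subset W$.

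Next we claim that $\mot\subset W_y^+$ for every non-constant point $y$. Choose a pair $(\ell,\fP)$ on $y$ with $\fP\notin S$. By Proposition \ref{prop:tate}, we may use the lattice $\mot_{(\ell)}$ in Subsection \ref{subsec:poles}, so that the $u_i$ come from $T_\ell G$. If $m$ is a coordinate function, the coefficients of $u_i(m)$ are $\Fbar$-linear combinations of coordinates of torsion points. These are integral over $\cO_S$, because the kernels of the $\phi_a$ are finite. So $u_i(m)$ is holomorphic on the open unit disc. The same follows for all $m\in\mot$, and Lemma \ref{lem:poles}\ref{p2} gives the claim.

Write $\mot=\gen N$ for a lattice $N$. It remains to show that $\mot_y$ is finitely generated for all $y$, and equal to $N_y$ for almost all $y$. For constant points, the first assertion is Proposition \ref{prop:tate}\ref{t2}. The second holds above every $\ell$ with $\tau N_{(\ell)}=N_{(\ell)}$.

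For non-constant $y$ we have $\mot_y=\sum_{j\leq0}N^{[j]}$, a sum with finitely many distinct terms. If $N$ and $\tau N$ agree at all $y_j$ with $j\leq0$, this sum is $N_y$. If they agree at all $y_j$ with $j\geq1$, then $N_y=W_y^+\supset\mot_y$. As $N$ and $\tau N$ differ at only finitely many points, one of the two cases applies to almost every $y$.
\end{proof}

\begin{Theorem}\label{thm:abelian}
Let $G$ be an $A$-module scheme over $L$ of rank $r\geq1$. Then $G$ is of type $(2)$ and has a finite model if and only if, over a finite purely inseparable extension of $L$, there are isogenies $G\to G'\leftarrow E$ with $E$ an abelian Anderson $A$-module.
\end{Theorem}

\begin{proof}
Assume that $G$ is of type (2) and has a finite model. Then $W:=W(G)$ is motivic by Theorem \ref{thm:type2}. By Proposition \ref{prop:finite}, $\mot:=\mot(G_k)$ is a lattice with $\tau\mot\subset\mot$. Along every non-constant orbit the sequence $\mot^{[j]}$ therefore increases from $W_y^-$ to $W_y^+$. So it is constant, except along the orbit of $\fj$, and $W_\fj^-\subset W_\fj^+$. At constant points, $\mot$ and $\tau\mot$ agree by Proposition \ref{prop:tate}\ref{t2}.

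Modify $\mot$ along the orbit of $\fj$ as in Lemma \ref{lem:lattice}. This gives an effective $A$-motive $N$, which is the motive of an abelian Anderson $A$-module $E$. Along that orbit we have $(\tau^h\mot)^{[j]}=\mot^{[j-h]}$, so $\tau^h\mot\subset N$ for large $h$. Let $G'$ be the module scheme with motive $\tau^h\mot$. The inclusions of $\tau^h\mot$ in $\mot$ and in $N$ have finite codimension over $k$. They therefore define isogenies $G\to G^\flat\to G'$ and $E\to G'$.

For the converse, both properties are invariant under isogenies and purely inseparable extensions. So we may assume that $G=E$ is an abelian Anderson $A$-module. Its motive is an $A$-motive, so $E$ is of type (2) by Theorem \ref{thm:type2}.

Let $m_1,\dots,m_d$ be the coordinate functions. Choose $S$ such that $A$ acts on $\mot_S:=\bigoplus_i\cO_S\{\tau\}m_i$. For some $n$, the $\tau^jm_i$ with $j\leq n$ generate $\mot(E)$ over $A\otimes L$. After enlarging $S$, their span over $A\otimes\cO_S$ contains all $\tau^{n+1}m_i$. This span is then stable under $\tau$, so it equals $\mot_S$.

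Hence $\mot_S/a\mot_S$ is a finite $\cO_S$-module for every $a\neq0$. Each $m_i$ thus satisfies an equation
\[
m_i^{q^h}-\sum_{j<h}c_jm_i^{q^j}=m\circ\phi_a\qquad(c_j\in\cO_S,\ m\in\mot_S).
\]
So the coordinate functions are integral over the image of $\phi_a^*$, and $\phi_a$ is finite.
\end{proof}

\section{Coefficient rings and examples}\label{sec:examples}

\subsection{The number of infinite places}

\begin{Theorem}\label{thm:places}
Let $K$ be any global field. If there is an $A$-module scheme of rank $r\geq1$ and dimension $d$ over $L$, then $\#\Sigma\leq d$. If $K$ is a number field and the module is of type $(2)$, then $\#\Sigma=1$. If $K$ is a function field, there is an abelian Anderson $A$-module of rank $1$ and dimension $\#\Sigma$ over a finite extension of $K$.
\end{Theorem}

\begin{proof}
Let $K$ be a number field. By the proof of Theorem \ref{thm:char0}, $\Sigma$ is the set of archimedean places. The injection \eqref{eq:periods} exists without any hypothesis on the type. It shows that the $\#\Sigma$ primitive idempotents of $K\otimes\bR$ act as non-zero, mutually orthogonal, $\bC$-linear projectors on $\Lie B_\bC$. So $\#\Sigma\leq d$. The assertion on type (2) is part of Theorem \ref{thm:char0}.

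Let $K$ be a function field. The inequality is Proposition \ref{prop:generate}\ref{g2}, applied to $\gen N=\motb(G_k)$.

For the existence we adapt the construction of shtuka functions (see \cite{thakur}). Work over $\overline K$, put $s:=\#\Sigma$, and choose a point $y_v$ above each $v\in\Sigma$. By Lang's theorem, $\sigma-1$ is surjective on $\operatorname{Pic}^0(C_{\overline K})$. So there are a divisor $D$ and a function $f\in Q^\times$ with
\[
\operatorname{div}f=\sigma D-D+s\,\fj-\sum_{v\in\Sigma}y_v .
\]
Let $W:=Q$ with $\tau:=f\sigma$, and $\cN:=\cO(D)$. Then $\tau\cN=\cN(\sum_vy_v-s\,\fj)$. As $\sigma$ permutes the points above each $v$ transitively, $W$ is positive. The sections of $\cN$ over $\Spec R$ form an effective $A$-motive $N$ of rank $1$ with $\dim N/\tau N=s$. By Proposition \ref{prop:generate}, $N$ is the motive of an abelian Anderson $A$-module of dimension $s$. This module descends to a finite extension of $K$.
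\end{proof}

\subsection{Two examples in dimension two}

Let $A=\bF[t]$ and $L=K=\bF(\theta)$, where $\theta$ denotes $t$ regarded as a scalar. We write $e,e'$ for the coordinate functions on $\bG_a^2$.

\begin{Example}\label{ex:one}
Let $E$ be the Anderson module \eqref{eq:intro}. Its motive is generated over $R\{\tau\}$ by $e$ and $e'$, subject to
\[
e'=(t-\theta)e,\qquad(t-\theta)^2e=(t-\theta-1)\,\tau e .
\]
So $W(E)=Qe$ with $\tau e=(t-\theta)^2(t-\theta-1)^{-1}e$. This space is \'etale at every $\ell$, hence $E$ has rank $1$. Its legs are the two distinct orbits of $t=\theta$ and $t=\theta+1$. By Theorem \ref{thm:ramification}, for almost every monic irreducible polynomial $\ell(t)$, the module $T_\ell E$ is ramified at the prime $\ell(\theta+1)$. Thus $E$ is of type (1), but it is not Tate equivalent to any module of type (2).

For $\ell=t-c$ with $c\in\bF$, the second leg is visible directly. The first coordinate $x$ of a non-zero $\ell$-torsion point satisfies $x^{q-1}=(c-\theta)^2/(c-\theta-1)$.
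\end{Example}

\begin{Example}\label{ex:two}
Let $E$ be the Anderson module given by
\[
\phi_t=\begin{pmatrix}\theta&1\\(\theta^{q^2}-\theta^q)\tau^2&\theta+\tau^2\end{pmatrix}.
\]
Now the relations are $e'=(t-\theta)e$ and $(t-\theta)^2e=(t-\theta^q)\tau^2e$. The elements $e_1:=e$ and $e_2:=(t-\theta)\tau e$ form a basis of $W(E)$, and
\[
\tau e_1=(t-\theta)^{-1}e_2,\qquad\tau e_2=(t-\theta)^2e_1 .
\]
They span an $A$-motive that is not effective. By Theorem \ref{thm:type2}, $E$ has rank $2$ and is of both types (1) and (2), but it is not Tate equivalent to an abelian Anderson module. So the finite model cannot be dropped from Theorem A, even if one disregards the subquotients with vanishing Tate modules.
\end{Example}

\end{document}
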